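\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\four}{\mathbf{4}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\sq}{\sqsubseteq}

\title{Suszko's problem without compactness or regularity:\\ stable arguments and truth-functional rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How few truth values suffice to characterize a consequence relation truth-functionally? Chemla and Egr\'e showed that for a compact monotonic logic with regular connectives the answer is at most two, three or four, according to its structural properties. They asked for a reduction that reaches the minimum for other logics. We give one, assuming only monotonicity. Call an invalid argument \emph{stable} if it is the inverse image, under some substitution, of each of its invalid extensions. We prove that whenever a logic has a finite truth-functional semantics, every invalid argument extends to a stable one. Such a logic therefore has finitely many canonical finite matrices, its \emph{components}, and a matrix supports a mixed semantics for the logic exactly when each component is a quotient of one of its submatrices. This determines every finite mixed truth-functional rank. It also yields a necessary and sufficient condition for that rank to equal the mixed Suszko rank, which we show to be the number of failures among four structural properties. The theorem of Chemla and Egr\'e is a special case. For substitution-invariant logics we determine when there is a finite valuational semantics, and show that a smallest mixed one is unique.
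\end{abstract}

\section{Suszko's problem for truth-functional semantics}

Suszko's problem is to find the least number of truth values with which the valid arguments of a logic can be told apart from the invalid ones. Two values are enough when consequence is monotonic, reflexive and transitive \citep{scott1974,suszko1977}. Giving up reflexivity \citep{malinowski1990} or transitivity \citep{frankowski2004} calls for a third value and for \emph{mixed} consequence, in which premises and conclusions are held to different standards. Four values suffice for every monotonic relation (\citealp{blasio2017,french2019}; see \citealp{roy2024} for a more abstract treatment).

These small semantics are seldom truth-functional. \citet{ce2019}, henceforth CE, identified a class of logics for which truth-functionality costs nothing. If a monotonic logic is compact and its connectives are \emph{regular}, that is, governed by invertible sequent rules, then it has a truth-functional semantics with at most four values. Three suffice if it is reflexive or transitive, and two if it is both. For \emph{non-permeable} logics and mixed semantics these numbers are exact (CE, Theorems 4.16 and 4.17). Outside this class CE showed that any finite number of values may be needed, and that merging equivalent values need not reach the minimum. They ended by asking for a reduction that always reaches it, and for a canonical semantics to go with it.

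The closest other work concerns logics that are reflexive, transitive and substitution-invariant. Their matrix models are well understood \citep{shoesmith1978,czelakowski1983,cmr2023}, and in the single-conclusion setting \citet{cmr2018} characterized those determined by finitely many finite matrices. That theory starts from Lindenbaum matrices, which in the multiple-conclusion setting come from \emph{maximal} invalid arguments. Regular connectives were studied further by \citet{ce2021}, for truth values and truth-relations given in advance. In the generality of CE, however, a logic may have a three-valued truth-functional semantics and no maximal invalid argument at all (Fact~\ref{fact:sharp}).

We make three contributions. First, we find a substitute for maximal arguments, the \emph{stable} arguments, and prove a Lindenbaum lemma for them that needs no compactness, reflexivity, transitivity or substitution-invariance (Theorem~\ref{thm:key}). Secondly, we use it to describe all the matrices that support a mixed semantics for a logic of finite truth-functional rank. This gives the least number of values and a reduction that attains it (Theorem~\ref{thm:main}, Corollary~\ref{cor:reduction}). Thirdly, we replace the sufficient condition of CE by a necessary and sufficient one, with exact ranks for permeable logics as well (Theorems~\ref{thm:suszko} and~\ref{thm:equal}).

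Section~\ref{sec:framework} sets up the framework. Section~\ref{sec:stable} relates stable arguments to finite semantics. Section~\ref{sec:ranks} derives the rank theorems, then specializes them to substitution-invariant logics and to regular logics. An Appendix deals with computing ranks.

\section{Framework}\label{sec:framework}

\subsection{Syntactic notions}

The language $\LL$ is freely generated from an infinite set of atoms by a set of finitary connectives. Connectives may be $0$-ary, and a formula without atoms is \emph{closed}. A \emph{substitution} is an endomorphism of $\LL$. An \emph{argument} is a pair $(\Gamma,\Delta)$ of possibly infinite sets of formulae, its premises and its conclusions.

\begin{definition}[Logic]
A \emph{logic} is a set $\vdash$ of arguments, called \emph{valid}, such that some argument is invalid and adding premises or conclusions preserves validity. Thus all our logics are monotonic. A logic is:
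\begin{itemize}
\item \emph{reflexive} if $F\vdash F$ for all $F$;
\item \emph{transitive} if each invalid argument extends to an invalid $(\Gamma,\Delta)$ with $\Gamma\cup\Delta=\LL$;
\item \emph{left-to-right permeable} if $\Gamma,\Sigma\vdash\Delta$ always implies $\Gamma\vdash\Sigma,\Delta$, \emph{right-to-left permeable} if the converse always holds, and \emph{non-permeable} if it is neither;
\item \emph{compact} if each valid argument contains a finite valid one;
\item \emph{substitution-invariant} if $\Gamma\vdash\Delta$ implies $\sigma(\Gamma)\vdash\sigma(\Delta)$ for all substitutions $\sigma$.
\end{itemize}
\end{definition}

As in \citet{french2019} and CE (Appendix A), we read arguments as four-valued assignments.

\begin{notation}
Let $\four=\{1,0,\#_p,\#_c\}$, ordered by $\#_c\sq 0\sq\#_p$ and $\#_c\sq 1\sq\#_p$, with $0$ and $1$ incomparable. We identify an argument with the map $s:\LL\to\four$ that sends $F$ to $1$ if it is only a premise, to $0$ if it is only a conclusion, to $\#_p$ if it is both, and to $\#_c$ if it is neither. Then $t$ extends $s$ iff $s\sq t$ pointwise. Juxtaposition denotes composition. In particular, if $s=(\Gamma,\Delta)$, then $s\sigma$ is the \emph{inverse} image $(\sigma^{-1}(\Gamma),\sigma^{-1}(\Delta))$.
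\end{notation}

\begin{definition}[Regularity]
For a pair $B=(B_p,B_c)$ of subsets of $\{1,\dots,n\}$ and formulae $\vec F=F_1,\dots,F_n$, let $B(\vec F)$ be the argument $(\{F_i:i\in B_p\},\{F_i:i\in B_c\})$. An $n$-ary connective $C$ is \emph{regular} if there are sets $\mathcal B^p,\mathcal B^c$ of such pairs with the following property, for all $s$ and $\vec F$: adding $C(\vec F)$ to $s$ as a premise (as a conclusion) gives a valid argument iff adding $B(\vec F)$ to $s$ gives a valid argument for every $B\in\mathcal B^p$ (for every $B\in\mathcal B^c$). A logic is \emph{regular} if all its connectives are.
\end{definition}

\subsection{Semantic notions}

A mixed truth-relation on a set $V$ of truth values is given by two sets $D_p,D_c\subseteq V$. We encode it as a \emph{labelling} $\lambda:V\to\four$, where $1\sq\lambda(a)$ iff $a\in D_p$, and $0\sq\lambda(a)$ iff $a\notin D_c$. An assignment $w:\LL\to V$ sends all premises of $s$ into $D_p$ and no conclusion into $D_c$ exactly when $s\sq\lambda w$. The definitions of CE then take the following form.

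\begin{definition}[Semantics and ranks]
An \emph{(intersective mixed) semantics} for a logic consists of a set $V$, a set $W$ of maps $\LL\to V$ called \emph{worlds}, and a set $\Lambda$ of labellings of $V$, such that
\[
s\text{ is invalid}\quad\text{iff}\quad s\sq\lambda w\text{ for some }\lambda\in\Lambda\text{ and }w\in W.
\]
It is \emph{mixed} if $|\Lambda|=1$. It is \emph{truth-adequate} if $V$ is the domain of an algebra $\V$ interpreting the connectives and every world is a \emph{valuation}, that is, a homomorphism $\LL\to\V$. It is \emph{strong} if moreover every valuation is a world.

The \emph{Suszko rank}, the \emph{truth-functional rank} and the \emph{strong rank} are the least $|V|$ in a semantics, a truth-adequate semantics and a strong semantics respectively. Their \emph{mixed} versions require a mixed semantics. A rank is undefined if there is no semantics of the required kind.
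\end{definition}

\begin{definition}[Matrices]
A \emph{matrix} $M$ is an algebra with a labelling $\lambda_M$. It \emph{realizes} $s$ if $s=\lambda_Mw$ for some valuation $w$ in $M$. A set of matrices \emph{carries} a logic if every invalid argument has an invalid extension that is realized by a member of the set.
\end{definition}

If $(\V,W,\Lambda)$ is truth-adequate, then the matrices $(\V,\lambda)$ with $\lambda\in\Lambda$ carry the logic. Conversely, if a single matrix $M$ carries the logic, the valuations $w$ with $\lambda_Mw$ invalid form a truth-adequate mixed semantics. So \emph{the mixed truth-functional rank is the least size of a matrix that carries the logic}.

\begin{definition}[Division]
A matrix $K$ \emph{divides} $M$, written $K\preceq M$, if there is a label-preserving homomorphism from a subalgebra of $M$ onto $K$. For an argument $s$, let $\Omega_s$ be the largest congruence of $\LL$ on whose classes $s$ is constant. The \emph{matrix of $s$} is $M_s=\LL/\Omega_s$, labelled by $s$.
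\end{definition}

Here $\Omega_s$ is the Leibniz congruence \citep{blok1989}, and the term ``division'' comes from automata theory \citep{eilenberg1976}. Division is transitive, and it partially orders the finite matrices up to isomorphism. A finite matrix has finitely many divisors up to isomorphism.

\begin{fact}\label{fact:division}
(i) If $K\preceq M$, then $M$ realizes every argument that $K$ realizes. (ii) $M$ realizes $s$ iff $M_s\preceq M$. (iii) $M_t$ realizes $s$ iff $s=t\sigma$ for some substitution $\sigma$.
\end{fact}

\begin{proof}
For (i), lift the values of the atoms along the surjection. For (ii), if $s=\lambda_Mw$, then the kernel of $w$ is included in $\Omega_s$, so $w(\LL)$ maps onto $M_s$. The converse follows from (i), since $M_s$ realizes $s$. For (iii), the valuations in $M_t$ are exactly the substitutions followed by the quotient map.
\end{proof}

\section{Correspondence between stable arguments and finite semantics}\label{sec:stable}

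\subsection{Stable arguments}

\begin{definition}[Stability]
An invalid argument $s$ is \emph{stable} if for every invalid $t\sqsupseteq s$ there is a substitution $\sigma$ with $s=t\sigma$. It is \emph{maximal} if it has no proper invalid extension.
\end{definition}

Maximal arguments are stable. In a compact logic every invalid argument has a maximal extension, by Zorn's lemma. The same holds in a reflexive and transitive logic, where every invalid argument extends to an invalid one with values in $\{0,1\}$, and these are maximal.

Stability is a syntactic notion, but it constrains every semantics.

\begin{fact}\label{fact:lower}
If $s$ is stable, then $M_s\preceq M_t$ for every invalid $t\sqsupseteq s$. Hence every set of matrices that carries the logic has a member divisible by $M_s$.
\end{fact}

\begin{proof}
The first claim is Fact~\ref{fact:division}(ii) and (iii). For the second, some member $M$ realizes an invalid $t\sqsupseteq s$, and then $M_s\preceq M_t\preceq M$.
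\end{proof}

\subsection{Finite semantics yield stable arguments}

The next theorem is the basis of everything that follows. Its proof uses Ramsey's theorem to obtain a relation that behaves like an idempotent, a device familiar from \citet{buchi1962}.

\begin{theorem}[Stable extensions]\label{thm:key}
If a logic is carried by finitely many finite matrices, then every invalid argument has a stable extension.
\end{theorem}

\begin{proof}
Say that a matrix is \emph{dense above} an invalid argument $s$ if every invalid extension of $s$ has an invalid extension realized by that matrix. We use the following observation twice.
\begin{quote}
$(\dagger)$ If none of $N_1,\dots,N_r$ is dense above any invalid extension of $s$, then $s$ has an invalid extension $s'$ such that no $N_i$ realizes any invalid extension of $s'$.
\end{quote}
To see this, extend $s$ so as to exclude $N_1$, extend the result so as to exclude $N_2$, and so on. Now fix an invalid argument $s_0$.

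\medskip\noindent\emph{Step 1: a smallest dense matrix.}
By $(\dagger)$ and the hypothesis, some finite matrix is dense above some invalid extension of $s_0$. Let $K$ be such a matrix of least size, dense above $s_1\sqsupseteq s_0$, and write $\lambda=\lambda_K$. By minimality, $(\dagger)$ applies to $s_1$ and the divisors of $K$ that are smaller than $K$. So there is an invalid $s_2\sqsupseteq s_1$ none of whose invalid extensions is realized by such a divisor.

Call a valuation $w$ in $K$ \emph{admissible} if $\lambda w$ is an invalid extension of $s_2$. By density, every invalid extension of $s_2$ lies below $\lambda w$ for some admissible $w$. Moreover:
\begin{itemize}
\item[(A)] every admissible valuation is onto $K$;
\item[(B)] the identity is the only congruence of $K$ on whose classes $\lambda$ is constant.
\end{itemize}
For otherwise a proper submatrix or a proper quotient of $K$ would realize an invalid extension of $s_2$. We show that $\lambda w$ is stable for some admissible $w$.

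\medskip\noindent\emph{Step 2: a homogeneous triple.}
Suppose not. We can then choose admissible valuations $w_i$ and invalid arguments $t_i$ with
\[
\lambda w_0\sq t_0\sq\lambda w_1\sq t_1\sq\cdots,\qquad \lambda w_i\neq t_i\sigma\ \text{ for all $i$ and all substitutions $\sigma$.}
\]
For $i<j$ let $R_{ij}=\{(w_i(F),w_j(F)):F\in\LL\}$, a subalgebra of $K^2$. There are finitely many such relations, so Ramsey's theorem gives $i<j<k$ with $R_{ij}=R_{jk}=R_{ik}$. Call this relation $R$. Since $R_{ik}\subseteq R_{ij}\circ R_{jk}$, we have $R\subseteq R\circ R$.

The relational powers $R\subseteq R^2\subseteq\cdots$ thus form a chain of subalgebras of $K^2$. Their union $E$, the transitive closure of $R$, is a subalgebra too. Since $\lambda w_i\sq\lambda w_j$, we have $\lambda(a)\sq\lambda(b)$ whenever $a\mathrel Rb$, and hence whenever $a\mathrel Eb$.

\medskip\noindent\emph{Step 3: interpolation.}
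Let $Q=\{a\in K:a\mathrel Ea\}$, which is closed under the operations of $K$. If $a\mathrel Rb$, then $(a,b)\in R^{|K|}$, and an $R$-path of length $|K|$ from $a$ to $b$ visits some element twice. That element $q$ belongs to $Q$ and satisfies $a\mathrel Eq\mathrel Eb$.

So there is a valuation $u$ into $Q$ with $w_i(p)\mathrel Eu(p)\mathrel Ew_j(p)$ for all atoms $p$. As $E$ is a subalgebra, the same holds for all formulae. Hence $\lambda w_i\sq\lambda u\sq\lambda w_j$, and $u$ is admissible by monotonicity. By (A), $Q=K$.

\medskip\noindent\emph{Step 4: $R$ is reflexive.}
We now know that $E$ is a preorder. So $E\cap E^{-1}$ is a congruence, and $\lambda$ is constant on its classes. By (B) it is the identity. Each $a\in K$ lies on an $R$-cycle, since $a\mathrel Ea$. All elements of that cycle are related to $a$ by $E\cap E^{-1}$, so they equal $a$. Hence $a\mathrel Ra$.

This means that for each $a\in K$ there is a formula $F_a$ with $w_i(F_a)=w_j(F_a)=a$. Define $\sigma(p)=F_{w_i(p)}$. The valuations $w_i\sigma$, $w_j\sigma$ and $w_i$ agree on atoms, so they are equal. From $\lambda w_i\sq t_i\sq\lambda w_j$ we get
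\[
\lambda w_i=\lambda w_i\sigma\ \sq\ t_i\sigma\ \sq\ \lambda w_j\sigma=\lambda w_i .
\]
Thus $t_i\sigma=\lambda w_i$, contrary to the choice of $t_i$.
\end{proof}

\subsection{Finite type = finite truth-functional rank}

\begin{definition}[Components]
A logic has \emph{finite type} if every invalid argument has a stable extension, and the matrices $M_s$ of the stable arguments are finite and fall into finitely many isomorphism classes. Its \emph{components} $K_1,\dots,K_m$ are the $\preceq$-maximal ones among these matrices, up to isomorphism.
\end{definition}

\begin{theorem}\label{thm:finite}
A logic has finite truth-functional rank iff it has finite type.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ A finite algebra has finitely many labellings, so the logic is carried by finitely many finite matrices. Apply Theorem~\ref{thm:key} and Fact~\ref{fact:lower}.

$(\Leftarrow)$ Let $Z\subseteq\prod_iK_i$ be the set of tuples of values of closed formulae, which is empty if there are no $0$-ary connectives. Let $V$ be the disjoint union of $Z,K_1,\dots,K_m$. Let $h_i:Z\cup K_i\to K_i$ be the projection on $Z$ and the identity on $K_i$.

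Interpret each connective $C$ as follows. On tuples from $Z$, including the empty tuple, it acts as in the product. On a tuple $\vec a$ from $Z\cup K_i$ with an entry in $K_i$, it returns $C^{K_i}(h_i(\vec a))$. Elsewhere it is arbitrary. Then $Z\cup K_i$ is a subalgebra, and $h_i$ is a homomorphism from it onto $K_i$. Let $\mu_i$ be the labelling that equals $\lambda_{K_i}h_i$ on $Z\cup K_i$ and $\#_c$ elsewhere. Put $\Lambda=\{\mu_1,\dots,\mu_m\}$. Let $W$ consist of the valuations $w$ that, for some $i$, send all atoms into $K_i$ and make $\mu_iw$ invalid.

Each stable argument is realized by some $K_i$, so it has the form $\mu_iw$ with $w\in W$. It remains to check that $\mu_jw$ is invalid when $w\in W$ sends the atoms into $K_i$ and $j\neq i$. This argument is $\#_c$ on every formula containing an atom. On closed formulae it agrees with every argument realized by $K_j$, and one of those is invalid. So $\mu_jw$ is invalid by monotonicity.
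\end{proof}

If $\LL$ is countable, the remaining logics have truth-functional rank exactly $\aleph_0$: take $\V=\LL$, the identity as the only world, and the invalid arguments as labellings.

\section{Ranks and truth-functional reduction}\label{sec:ranks}

\subsection{The Suszko rank}

CE (Corollary 4.7) computed the mixed Suszko rank of non-permeable logics. We need it for all logics.

\begin{definition}
A value $x\in\four$ is \emph{avoidable} if every invalid argument has an invalid extension that does not take the value $x$. We write $T$ for the set of unavoidable values.
\end{definition}

A stable argument $s$ takes only values in $T$, since each invalid extension $t$ satisfies $s=t\sigma$ for some $\sigma$ and so takes every value that $s$ takes. Also, in a mixed semantics each member of $T$ must be the label of some truth value.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
\emph{Value} & \emph{Avoidable iff the logic is}\\ \hline
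$\#_p$ & reflexive\\
$\#_c$ & transitive\\
$0$ & left-to-right permeable\\
$1$ & right-to-left permeable
\end{tabular}
\caption{Values and structural properties.}\label{tab:values}
\end{table}

\begin{theorem}[Exact Suszko rank]\label{thm:suszko}
The equivalences in Table~\ref{tab:values} hold, and the mixed Suszko rank of any logic is $|T|$. It is thus the number of properties in the table that the logic lacks.
\end{theorem}

\begin{proof}
The first line holds by monotonicity and the second by definition. For the third, suppose the logic is left-to-right permeable and $\Gamma\nvdash\Delta$. Taking $\Sigma=\Delta$ gives $\Gamma,\Delta\nvdash\Delta$, and this extension omits $0$. Conversely, suppose $0$ is avoidable and $\Gamma\nvdash\Sigma,\Delta$. Some invalid extension has all its conclusions among its premises, so $\Gamma,\Sigma\nvdash\Delta$. The fourth line is symmetric.

We have seen that the rank is at least $|T|$. For the other inequality, regard all formulae as atoms of a language without connectives. The set $\four$, labelled by the identity, realizes every argument of this language. By Theorem~\ref{thm:key}, every invalid argument has an extension that is stable in the new sense, and so takes its values in $T$. These extensions are the worlds of a mixed semantics on $T$.
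\end{proof}

\subsection{The truth-functional rank and the stable reduction}

By Theorem~\ref{thm:finite}, a logic that is not of finite type has no finite truth-adequate semantics. The following theorem covers all other logics.

\begin{theorem}[Truth-functional rank]\label{thm:main}
Let a logic have finite type, with components $K_1,\dots,K_m$.
\begin{enumerate}
\item[(i)] A set of matrices, finite or not, carries the logic iff each $K_i$ divides one of its members.
\item[(ii)] The mixed truth-functional rank is the least size of a matrix divisible by all the $K_i$. Such a matrix exists iff the $K_i$ agree on the label of each closed formula, and the rank is then finite. Without $0$-ary connectives it is at most $\sum_i|K_i|$.
\item[(iii)] The truth-functional rank is at least $\max_i|K_i|$. If $m=1$, it equals $|K_1|$, as does its mixed version, and $K_1$ is up to isomorphism the only matrix of that size that carries the logic.
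\end{enumerate}
\end{theorem}

\begin{proof}
(i) Necessity is Fact~\ref{fact:lower}. For sufficiency, extend a given invalid argument to a stable $s$. Then $M_s$ divides a component, hence a member of the set, and that member realizes $s$.

(ii) The first claim is (i) for a single matrix. A closed formula has the same label in a matrix and in all its divisors, so agreement is necessary. If the components agree, then in the proof of Theorem~\ref{thm:finite} the maps $\lambda_{K_i}h_i$ coincide on $Z$. They combine into one labelling of $\V$, and the resulting matrix is divisible by each $K_i$. It has $|Z|+\sum_i|K_i|$ elements.

(iii) By (i), in any truth-adequate semantics $(\V,W,\Lambda)$ each $K_i$ divides some $(\V,\lambda)$. If $m=1$, then $K_1$ carries the logic, and a matrix of the same size that it divides is isomorphic to it.
\end{proof}

Thus the matrices that support a mixed semantics are exactly the common multiples of the components. The components can be extracted from any finite semantics.

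\begin{definition}[Stable reduction]\label{def:reduction}
Given a finite truth-adequate semantics $(\V,W,\Lambda)$, list the divisors of the matrices $(\V,\lambda)$, $\lambda\in\Lambda$, up to isomorphism. As long as some $\preceq$-maximal member can be deleted so that the rest still carries the logic, delete one. Then output a smallest matrix divisible by all the remaining members, if there is one.
\end{definition}

\begin{corollary}\label{cor:reduction}
Whatever the initial semantics and the order of deletions, the remaining members are exactly the divisors of the components. The stable reduction has an output iff the logic has a truth-adequate mixed semantics, and the size of the output is the mixed truth-functional rank.
\end{corollary}

\begin{proof}
The list is always closed under divisors. By Theorem~\ref{thm:main}(i), such a list carries the logic iff it contains every component. So no divisor of a component is ever deleted. If some member divides no component, then neither does a maximal member above it, and the latter can be deleted. The rest is Theorem~\ref{thm:main}(ii).
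\end{proof}

The components are canonical, but their smallest common multiple need not be unique.

\begin{example}
Take one binary connective, and let $\Gamma\vdash\Delta$ iff $\Gamma$ and $\Delta$ are both nonempty. The maximal arguments are $(\LL,\emptyset)$ and $(\emptyset,\LL)$. The components are therefore two one-element matrices, labelled $1$ and $0$. The mixed truth-functional rank is $2$, and it is attained by four non-isomorphic matrices on $\{0,1\}$: conjunction, disjunction and the two projections.
\end{example}

When there are several components, the exact formula cannot be extended to semantics with several labellings, because the components do not determine that rank.

\begin{example}\label{ex:intersective}
Take no connectives. Let $X,Y$ be nonempty proper sets of atoms, and write $\overline X,\overline Y$ for their complements. Let the invalid arguments be those below $(X,\overline X)$ or below $(Y,Y)$. The components are $\{1,0\}$ and $\{\#_p,\#_c\}$, whatever $X$ and $Y$ are.

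If $Y=X$, the truth-functional rank is $2$: use the characteristic function of $X$ as the only world, with two labellings. If $Y\notin\{X,\overline X\}$, it is greater than $2$. Indeed, with two values, write the maximal arguments as $(X,\overline X)=\lambda w$ and $(Y,Y)=\lambda'w'$. Then $\lambda w'$ is $(Y,\overline Y)$ or $(\overline Y,Y)$, and both are valid.
\end{example}

\subsection{When truth-functionality costs nothing}

\begin{definition}
A set $S$ of arguments is \emph{functional} if for every $n$-ary connective $C$, all $s,t\in S$ and all formulae $\vec F,\vec G$,
\begin{equation}\label{eq:functional}
s(F_i)=t(G_i)\text{ for }i=1,\dots,n\quad\text{implies}\quad s(C(\vec F))=t(C(\vec G)).
\end{equation}
\end{definition}

\begin{theorem}[Coincidence of the ranks]\label{thm:equal}
For any logic, the mixed truth-functional rank equals the mixed Suszko rank iff every invalid argument has a stable extension and the set of stable arguments is functional.
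\end{theorem}

\begin{proof}
$(\Leftarrow)$ Stable arguments take their values in $T$. By \eqref{eq:functional} they define a partial operation on $T$ for each connective. Complete these operations arbitrarily and label $T$ by the identity. This matrix realizes every stable argument, so it carries the logic. Now apply Theorem~\ref{thm:suszko}.

$(\Rightarrow)$ Let a matrix $M$ with $|T|$ elements carry the logic. Stable extensions exist by Theorem~\ref{thm:key}. Each member of $T$ is a label in $M$, so $\lambda_M$ is injective. Hence the arguments realized by $M$ form a functional set. They include all stable arguments, by Facts~\ref{fact:lower} and~\ref{fact:division}.
\end{proof}

For compact logics the criterion involves only finite arguments. Say that an invalid $s$ \emph{decides} $F$ if adding $F$ to $s$, on any side on which it is absent, gives a valid argument.

\begin{corollary}\label{cor:compact}
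If every invalid argument has a maximal extension, the two ranks coincide iff the set of maximal arguments is functional. For a compact logic, they coincide iff \eqref{eq:functional} holds for all finite invalid $s$ and $t$ that decide $\vec F,C(\vec F)$ and $\vec G,C(\vec G)$ respectively.
\end{corollary}

\begin{proof}
Maximal arguments are stable, and each stable argument is $t\sigma$ for some maximal $t$. So one set is functional iff the other is.

Now let the logic be compact and let $X$ be a finite set of formulae. An invalid argument deciding all of $X$ agrees on $X$ with its maximal extensions. Conversely, let $t$ be maximal. Whenever $F\in X$ is absent from a side of $t$, adding it there to some finite part of $t$ gives a valid argument. The union of these finite parts with the restriction of $t$ to $X$ is a finite invalid argument that decides all of $X$ and agrees with $t$ on $X$.
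\end{proof}

\subsection{Substitution-invariant logics and the strong rank}

For substitution-invariant logics the restriction to a special set of worlds can be lifted. A logic has \emph{cancellation} if the union of two invalid arguments with no atom in common is invalid. This kind of condition goes back to \citet{los1958} and \citet{shoesmith1978}. For reflexive and transitive logics, the next theorem is essentially part of that classical theory.

\begin{theorem}[Strong rank]\label{thm:strong}
A substitution-invariant logic has finite strong rank iff it has finite type, and it is then compact. For such a logic the following are equivalent:
\begin{enumerate}
\item[(a)] it has a strong mixed semantics, of any size;
\item[(b)] it has cancellation;
\item[(c)] it has a single component $K$.
\end{enumerate}
In that case the truth-functional rank, the strong rank and their mixed versions all equal $|K|$, and $K$ is up to isomorphism the unique smallest strong mixed semantics.
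\end{theorem}

\begin{proof}
If $s$ is invalid, so is $s\sigma$, because the image of $s\sigma$ under $\sigma$ is contained in $s$. By Fact~\ref{fact:division}(iii), every argument realized by $M_s$ is then invalid. So for a logic of finite type,
\begin{equation}\label{eq:strong}
s\text{ is invalid}\quad\text{iff}\quad s\sq\lambda_{K_i}v\text{ for some $i$ and some valuation $v$ in $K_i$}.
\end{equation}
Hence $\prod_iK_i$, with the $m$ labellings given by the projections, is a finite strong semantics. The converse is Theorem~\ref{thm:finite}.

For compactness, suppose every finite part of $s$ is invalid. The finite parts are directed and there are finitely many components, so a single $K_i$ serves in \eqref{eq:strong} for all of them. The valuations witnessing a given finite part form a closed subset of the compact space of assignments of elements of $K_i$ to the atoms. These sets have the finite intersection property, so one valuation witnesses all of $s$.

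(a)$\Rightarrow$(b): combine two counterexample valuations on the disjoint sets of atoms.

(b)$\Rightarrow$(c): choose stable $s_i$ with $M_{s_i}\cong K_i$, and injective renamings $\rho_i$ of the atoms with pairwise disjoint ranges. The image of $s_i$ under $\rho_i$ is invalid, since $s_i$ is a substitution instance of it. By cancellation the union of these images is invalid. Let $t$ be a stable extension of it. Then $t\rho_i$ is an invalid extension of $s_i$ and is realized by $M_t$, so $K_i\preceq M_{t\rho_i}\preceq M_t$ for all $i$. As $M_t$ divides a component, $m=1$.

(c)$\Rightarrow$(a) follows from \eqref{eq:strong}. The last claim follows from \eqref{eq:strong} and Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{Regular logics and the role of compactness}

We can now locate the hypotheses of CE. Corollary~\ref{cor:compact} asks that maximal arguments obey truth tables. Regularity asks in addition that the tables be monotone. (For related links between invertible rules and truth tables, see \citealp{avron2009,ce2021}.)

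\begin{fact}\label{fact:regular}
Suppose every invalid argument has a maximal extension. The logic is regular iff there are $\sq$-monotone operations $f_C$ on $\four$ for which every maximal argument is a homomorphism.
\end{fact}

\begin{proof}
An argument is invalid iff it lies below a maximal one. So $\mathcal B^p,\mathcal B^c$ witness the regularity of $C$ iff, for all maximal $s$ and all $\vec F$,
\begin{equation}\label{eq:regular}
\begin{aligned}
1\sq s(C(\vec F))&\quad\text{iff}\quad B(\vec F)\sq s\text{ for some }B\in\mathcal B^p,\\
0\sq s(C(\vec F))&\quad\text{iff}\quad B(\vec F)\sq s\text{ for some }B\in\mathcal B^c.
\end{aligned}
\end{equation}
The right-hand sides depend only on $s(F_1),\dots,s(F_n)$, and monotonically so. They therefore define a suitable $f_C$. Conversely, given a monotone $f_C$, put $B_{\vec x}=(\{i:1\sq x_i\},\{i:0\sq x_i\})$. Then \eqref{eq:regular} holds with $\mathcal B^p=\{B_{\vec x}:1\sq f_C(\vec x)\}$ and $\mathcal B^c=\{B_{\vec x}:0\sq f_C(\vec x)\}$.
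\end{proof}

\begin{corollary}\label{cor:ce}
(i) A compact regular logic has mixed truth-functional rank exactly $|T|$. (ii) A reflexive and transitive logic, compact or not, has mixed truth-functional rank $|T|$ iff it is regular.
\end{corollary}

\begin{proof}
Part (i) and the sufficiency in (ii) follow from Fact~\ref{fact:regular} and Corollary~\ref{cor:compact}. For necessity, suppose the maximal arguments are homomorphisms for operations $g_C$ on $T\subseteq\{0,1\}$. Since $T^n$ is an antichain, $f_C(\vec x)=\bigsqcup\{g_C(\vec y):\vec y\in T^n,\ \vec y\sq\vec x\}$ is a monotone extension of $g_C$. Apply Fact~\ref{fact:regular}.
\end{proof}

By Table~\ref{tab:values}, part (i) contains Theorems 4.16 and 4.17 of CE. Part (ii) is in substance the classical connection between sequent rules and two-valued tables \citep{scott1974,gabbay1981}. In general, regularity is not necessary.

\begin{example}
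Take the values $1,0,\#_c$, labelled by the identity, with the Strong Kleene connectives and a connective $J$ such that $J(\#_c)=1$ and $J(0)=J(1)=0$. Consider the logic of which this is a strong semantics. If $v\sq v'$ are valuations, they agree on each atom $p$: the values $0$ and $1$ cannot increase, and $v(p)=\#_c$ forces $v'(Jp)=1$. So the maximal arguments are exactly the valuations, and both ranks are $3$. But $J$ is not monotone, so the logic is not regular.
\end{example}

Outside the reflexive and transitive case, compactness cannot simply be deleted from the theorem of CE.

\begin{fact}\label{fact:sharp}
(i) For each $n\geq3$ there is a regular, transitive, non-permeable logic with no maximal argument, of mixed Suszko rank $3$ and truth-functional rank $n$. (ii) There are regular substitution-invariant logics of infinite truth-functional rank, both reflexive ones and transitive ones.
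\end{fact}

\begin{proof}
We use atoms $p_0,p_1,\dots$ and a single unary connective $\neg$.

(i) Let $K$ consist of the integers modulo $n-1$, with $\neg a=a+1$, together with a fixed point $*$. Label the residue zero by $1$, the other residues by $0$, and $*$ by $\#_p$. For $k\geq1$, let $w_k$ send $p_i$ to $*$ if $i<k$ and to zero otherwise. The arguments $s_k=\lambda_Kw_k$ increase strictly. Declare an argument invalid iff it lies below some $s_k$. Then no argument is maximal. Adding finitely many formulae never affects validity, so $\neg$ obeys the usual rules for negation and is regular.

Suppose $s_k\sq t\sq s_l$. Let $\sigma$ send $p_i$ to $p_0$ if $i<k$ and to $p_l$ otherwise. Then $s_k\sigma=s_l\sigma=s_k$, so $t\sigma=s_k$. Hence each $s_k$ is stable, and $T=\{1,0,\#_p\}$. Any two elements of $K$ get different labels after some number of applications of $\neg$, so $M_{s_k}\cong K$. Since $K$ carries the logic, it is the only component. Theorem~\ref{thm:main}(iii) gives rank $n$.

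(ii) For a reflexive logic, let $\Gamma\vdash\Delta$ iff the argument is classically valid or $\Gamma\cup\Delta$ contains formulae of unbounded depth. For a transitive one, let $\Gamma\vdash\Delta$ iff $\Gamma\cap\Delta$ contains formulae of unbounded depth. Substitution does not decrease depth, and adding one formula does not affect boundedness. So both logics are substitution-invariant and obey the rules for negation. With $X=\{p_0,\neg\neg p_0,\neg\neg\neg\neg p_0,\dots\}$, the arguments $(X,\emptyset)$ and $(X,X)$ respectively show that they are not compact. Apply Theorems~\ref{thm:finite} and~\ref{thm:strong}.
\end{proof}

Under substitution-invariance there is nothing in between, and the bounds of CE hold even for the strong rank.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
A regular substitution-invariant logic has strong rank at most $|T|$ if it is compact, and infinite truth-functional rank otherwise.
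\end{theorem}

\begin{proof}
The second case follows from Theorems~\ref{thm:finite} and~\ref{thm:strong}. Suppose the logic is compact, and take the monotone operations $f_C$ of Fact~\ref{fact:regular}. The range $A_s$ of a maximal argument $s$ is a subalgebra of $\four$ included in $T$. Every valuation into $A_s$ has the form $s\sigma$, and so is an invalid argument. Thus $A_s$ is a strong semantics as soon as every maximal argument lies below a valuation into $A_s$.

By monotonicity, this is so if $\#_p\in A_s$. It is also so if no maximal argument takes the value $\#_p$ and $0,1\in A_s$, or if $s$ is the only maximal argument.

Suppose none of these cases occurs. A maximal argument is then not constantly $\#_c$, since it would be the only one. So it takes exactly one of the values $x\in\{0,1\}$. It lies below the invalid valuation $v_x$ that sends all atoms to $x$, and hence equals $v_x$. There are therefore exactly two maximal arguments $v_0,v_1$, with ranges $A_x\subseteq\{x,\#_c\}$. If both are constant, one truth value with two labellings suffices.

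Otherwise $T=\{1,0,\#_c\}$. Interpret $C$ on $T$ by $f_C$ on $A_0^n\cup A_1^n$, and by $\#_c$ elsewhere. Let $\lambda_x$ fix $x$ and send the other values to $\#_c$. Then $v_x$ is still a valuation, and $\lambda_xv_x=v_x$. It remains to show that $\lambda_xu\sq v_x$ for each valuation $u$, that is, that $u(F)=x$ implies $v_x(F)=x$. This is clear for atoms. If $u(C(\vec F))=x$, then all $u(F_i)$ lie in $A_x$ and $f_C(u(\vec F))=x$. By induction $u(F_i)\sq v_x(F_i)$, and monotonicity gives $v_x(C(\vec F))=x$.
\end{proof}

\section{Conclusions}

A monotonic logic has a finite truth-functional semantics exactly when it has finite type. Its stable arguments then single out finitely many components, and the matrices that support a mixed semantics for it are their common multiples. This answers the two closing questions of CE for finite mixed semantics. There is a reduction that always reaches the rank. The canonical object is the set of components, which is itself the unique smallest matrix when it has one member, as it does for substitution-invariant logics with cancellation.

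We have also found exactly when truth-functionality requires no additional values. Compactness and regularity together are one way of meeting the condition: the first supplies stable arguments, and the second makes them functional.

Some questions remain. For semantics with several labellings and logics with several components, we have a criterion for finiteness, bounds, and an algorithm in the substitution-invariant case, but no general formula. Example~\ref{ex:intersective} shows that such a formula would need more information than the components. We have not evaluated infinite mixed ranks, and we have not treated single-conclusion logics.

\appendix
\section{Computing ranks}

We assume here that there are finitely many connectives. For a finite set $\mathcal M$ of finite matrices, let $\vdash_{\mathcal M}$ be the logic whose invalid arguments are those below an argument realized by a member of $\mathcal M$. Testing the equivalence of ordinary finite matrices is known to be possible \citep{kalicki1952,devyatkin2013,cfm2024}. The following is the corresponding test in our setting.

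\begin{fact}\label{fact:test}
Let $M$ be a finite matrix. Every argument realized by $M$ is invalid in $\vdash_{\mathcal N}$ iff there are $N\in\mathcal N$ and a map $h:M\to N$ such that $\lambda_M(a)\sq\lambda_N(b)$ for all $(a,b)$ in the subalgebra of $M\times N$ generated by the graph of $h$.
\end{fact}

\begin{proof}
Given $h$ and a valuation $v$ in $M$, define $v'$ on atoms by $v'(p)=h(v(p))$. Then $\lambda_Mv\sq\lambda_Nv'$. Conversely, choose $v$ and atoms $p_a$ with $v(p_a)=a$ for each $a\in M$. Choose $N$ and $v'$ with $\lambda_Mv\sq\lambda_Nv'$, and put $h(a)=v'(p_a)$. Every pair in the generated subalgebra has the form $(v(F),v'(F))$.
\end{proof}

\begin{theorem}
Given a finite strong semantics for a logic, one can compute its components, decide which of the truth-functional rank, the strong rank and their mixed versions are defined, and compute those that are.
\end{theorem}

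\begin{proof}
The logic is substitution-invariant, and by Fact~\ref{fact:test} the equality of two logics of the form $\vdash_{\mathcal M}$ is decidable. The divisors listed in Definition~\ref{def:reduction} realize only invalid arguments. So a set $\mathcal M$ of them carries the logic iff $\vdash_{\mathcal M}$ is that logic. The components are therefore computable. Theorems~\ref{thm:main} and~\ref{thm:strong} then tell us which mixed ranks are defined, and show that those are finite. The condition on closed formulae is checked on the finite set $Z$.

In a truth-adequate semantics for a substitution-invariant logic, we may add all worlds $w\sigma$ with $w\in W$. The worlds are then all the valuations into the members of some family of subalgebras. The logic of such a semantics is $\vdash_{\mathcal M}$, where $\mathcal M$ consists of these subalgebras with the restrictions of the labellings. For each rank there are thus finitely many candidates of each size, and each can be tested.
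\end{proof}

The computation is not efficient in general, since it includes finding the core of a graph in the sense of \citet{hell1992}.

\begin{theorem}
Given a finite matrix $M$ with one binary connective and a number $n$, it is NP-complete to decide whether $\vdash_{\{M\}}$ has truth-functional rank at most $n$. This holds even for reflexive logics and $n=5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:strong}, the rank is the least size of a matrix $N$ with $\vdash_{\{N\}}$ equal to $\vdash_{\{M\}}$. Such an $N$, together with the two maps of Fact~\ref{fact:test}, can be checked in polynomial time.

For hardness we use $3$-colourability, which is NP-complete \citep{garey1976}. Let $G$ be a graph. After adding a disjoint triangle, we may assume that it contains one. Let $M$ consist of the vertices, labelled $0$, an element $e$ labelled $1$, and an element $z$ labelled $\#_c$. Put $a\cdot b=e$ if $a$ and $b$ are adjacent vertices, and $a\cdot b=z$ otherwise. No label is $\#_p$, so the logic is reflexive.

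Suppose $G$ is $3$-colourable. Let $N$ be the five-element submatrix formed by the triangle, $e$ and $z$. Let $h:M\to N$ colour the vertices and fix $e$ and $z$. Its graph generates at most the additional pair $(z,e)$. By Fact~\ref{fact:test}, $N$ has the same logic as $M$.

Conversely, suppose the component $K$ has at most five elements, and take $h:M\to K$ from Fact~\ref{fact:test}. Since $K\preceq M$, no element of $K$ has label $\#_p$, and every square $a\cdot a$ has label $\#_c$. Also $h(e)$ has label $1$. So at most three elements have label $0$, and $h$ sends the vertices to these. If $a$ and $b$ are adjacent, then $h(a)\cdot h(b)$ has label $1$, so $h(a)\neq h(b)$. Thus $h$ is a $3$-colouring.
\end{proof}

\end{document}
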